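\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\eqn}[1]{(\ref{#1})}

\begin{document}
\baselineskip16pt

\begin{center}
{\large\bf The Condensate of an Orbifold Field Theory}\\
{\large\bf on a Twisted Circle}\\
\vskip 0.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
On a small periodic circle, the ${\bf Z}_2$ orbifold of ${\cal N}=1$ super Yang-Mills leaves the vacuum of its parent and has no chiral condensate. We show that the outcome is reversed if the two gauge groups are exchanged on going around the circle. The one-loop potential for the Wilson line then vanishes, and the two-loop potential has a unique minimum, at which the theory is abelian and weakly coupled. No deformation or extra matter is needed. For $N\geq 3$ there are $N$ gapped vacua, and we compute their fermion condensate, including its numerical coefficient. It is $c_N$ times the value predicted by planar equivalence, where $c_N$ is given in closed form, with $c_3=e^{-1/\sqrt6}$ and $c_N\to1$ as $N\to\infty$. The same mechanism abelianises the chiral ${\bf Z}_K$ orbifolds.
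\end{abstract}

\subsubsection*{Introduction}

A gauge theory without supersymmetry can share its planar diagrams with one that has it \cite{planar}. Strassler conjectured that the agreement extends beyond perturbation theory \cite{strassler}. If so, the exactly known gluino condensate fixes a fermion condensate in a theory where such numbers are otherwise out of reach.

The simplest example is the ${\bf Z}_2$ orbifold of $SU(2N)$ super Yang-Mills, also known as bi-fundamental QCD. It has gauge group $SU(N)_1\times SU(N)_2$, with massless Weyl fermions $\lambda$ in the $({\bf N},\bar{\bf N})$ and $\psi$ in the $(\bar{\bf N},{\bf N})$. The Euclidean Lagrangian is
\begin{equation}
{\cal L}=\frac1{g^2}\,\tr\Big(\tfrac12F_1^2+\tfrac12F_2^2+\bar\lambda\,\bar\sigma\!\cdot\! D\lambda+\bar\psi\,\bar\sigma\!\cdot\! D\psi\Big)
\end{equation}
and the two groups have a common angle $\theta$. There is a ${\bf Z}_{2N}$ chiral symmetry, and a symmetry $G$ which exchanges $A_1\leftrightarrow A_2$ and $\lambda\leftrightarrow\psi$. Operators odd under $G$ are called twisted. The conjecture predicts $N$ vacua, labelled by $k$, with \cite{strassler,gs,tong}
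\begin{equation}
\langle\tr\lambda\psi\rangle=32\pi^2\Lambda^3e^{i(\theta+2\pi k)/N},\qquad
\Lambda^3=\frac{\mu^3}{g^2(\mu)}\,e^{-8\pi^2/g^2(\mu)N}
\label{prediction}
\end{equation}
in the Pauli-Villars scheme. With our normalisation of the fermions, the right-hand side is also the exact value of $\langle\tr\lambda\lambda\rangle$ in $SU(N)$ super Yang-Mills with coupling $g$.\footnote{Ref.~\cite{dhk} finds $16\pi^2\Lambda^3$ with a gluino kinetic term twice as large as ours. In \cite{tong} the factor $1/g^2$ in $\Lambda^3$ does not appear explicitly, as is appropriate for the holomorphic coupling.}

Tong tried to test \eqn{prediction} on a small periodic circle \cite{tong}, where the gluino condensate can be computed from monopoles \cite{dhkm,dhk}. He found a Wilson line for which monopoles give \eqn{prediction} up to an undetermined constant. He also found that this Wilson line is unstable. A twisted operator condenses, and in the true vacuum chiral symmetry is restored. It was later established that the large $N$ equivalence requires $G$ to be unbroken \cite{kuy}.

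Two ways around the instability are known. Shifman and \"Unsal added a double-trace potential which holds the Wilson lines in place, and obtained confinement and chiral symmetry breaking in the deformed theory \cite{su}. Hayashi, Tanizaki and Watanabe kept the action but compactified two directions with 't~Hooft flux, and found $N$ vacua with $G$ unbroken \cite{htw}. To our knowledge neither approach has fixed the coefficient of the condensate, so the number in \eqn{prediction} has not been tested.

In this note we keep the action and compactify one direction, on a circle of radius $R$, with a boundary condition twisted by $G$. We work at fixed $N\geq3$ and $NR\Lambda\ll1$. The theory then selects a weakly coupled vacuum by itself, and we find
\begin{equation}
\langle\tr\lambda\psi\rangle=32\pi^2\,c_N\,\Lambda^3e^{i(\theta+2\pi k)/N}\Big[1+{\cal O}(g^2\log g^2)\Big]
\label{result}
\end{equation}
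where the operator and $\Lambda$ are evaluated at $\mu\sim1/NR$, and
\begin{equation}
c_N=\exp\left(-\frac{\sqrt2}{N^2}\sum_{p=1}^{N-1}s_p\sqrt{3-s_p^2}\right),\qquad s_p=\sin\frac{\pi p}{N}.
\label{cN}
\end{equation}
Since $c_N\to1$, the prediction is reproduced at large $N$, normalisation included. The next section describes the compactification. We then find the vacuum in perturbation theory, and finally compute the condensate.

\subsubsection*{The Twisted Circle}

Let $y$ be the coordinate on the circle and $L=2\pi R$. We impose
\begin{equation}
A_{1,2}(y+L)=A_{2,1}(y),\qquad \lambda(y+L)=\psi(y),\qquad\psi(y+L)=\lambda(y).
\label{bc}
\end{equation}
This respects the chiral symmetry and leaves the local physics alone. Twisted local operators are now antiperiodic, so they vanish in any translationally invariant state. A Wilson line must go around twice before it closes. The difference of the two singly wound Wilson loops, which drives the instability of \cite{tong}, is therefore not an operator of this theory.

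It is convenient to unroll the circle. By \eqn{bc}, all the information is carried by $A\equiv A_1$ and $\lambda$, which are unconstrained periodic fields on a circle of length $\beta=2L$. The action becomes
\begin{gather}
S=\frac1{g^2}\int d^3x\int_0^\beta dy\ \tr\Big(\tfrac12F^2+\bar\lambda\,\bar\sigma\!\cdot\! D\lambda\Big),\nonumber\\
D\lambda(y)=\partial\lambda(y)-iA(y)\lambda(y)+i\lambda(y)A(y+L).
\label{dipole}
\end{gather}
The order parameter is $\tr\lambda\psi=\tr\lambda(y)\lambda(y+L)$. This is an $SU(N)$ gauge theory whose fermion is a dipole of length $L$, in the sense of Bergman and Ganor \cite{dipole}. Setting $L=0$ at fixed $\beta$ would give $SU(N)$ super Yang-Mills and a free fermion $\tr\lambda$. From now on, ``super Yang-Mills'' means this $SU(N)$ theory, with coupling $g$, on the circle of length $\beta$. We set $\theta=0$, and restore it at the end by a chiral rotation.

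We need two properties of \eqn{dipole}. The first is that {\it in any background independent of $y$, the one-loop path integral equals that of super Yang-Mills}. The gluon and ghost actions are the same from the outset. In such a background $D\lambda=\partial\lambda-i[A,\lambda]$, so the Dirac operator also agrees, on every Kaluza-Klein mode. The extra singlet does not see the background. A Pauli-Villars mass term $\tr\lambda(y)\lambda(y+L)$ differs from the supersymmetric one by a sign $(-1)^n$ on the $n^{\rm th}$ mode. This sign has no effect, because non-zero modes depend only on the square of the mass, and the zero modes that we shall meet have $n=0$.

The second property is a ${\bf Z}_N$ centre symmetry. Take $u(y)={\rm diag}(e^{2\pi iy/\beta},1,\ldots,1)$ and transform
\begin{equation}
A\to uAu^{-1}+iu\,\partial u^{-1}-\frac{2\pi}{N\beta}\,dy,\qquad
\lambda(y)\to u(y)\lambda(y)u(y+L)^{-1}.
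\label{centre}
\end{equation}
The last term in $A$ keeps it traceless and, being constant, drops out of $D\lambda$. The action is therefore invariant. So is $\tr\lambda(y)\lambda(y+L)$, and with it the regulator, so there is no anomaly. The Wilson line around the long circle,
\[
\Omega={\rm diag}(e^{iv_1},\ldots,e^{iv_N}),\qquad A_y=\frac1\beta\,{\rm diag}(v_1,\ldots,v_N),
\]
is multiplied by $e^{-2\pi i/N}$.

The same construction applies to the ${\bf Z}_K$ orbifold. This has gauge group $SU(N)^K$, with one Weyl fermion joining each node to the next, and is chiral for $K\geq3$. Twisting by the cyclic permutation of the nodes gives \eqn{dipole} with $\beta=KL$. We keep $K$ general while computing the potential.

\subsubsection*{The Two-Loop Potential and the Vacuum}

The classical vacua are labelled by $\Omega$. Super Yang-Mills generates no potential for $\Omega$ in perturbation theory \cite{dhk}, so by the first property our one-loop potential vanishes identically. The vacuum is decided at two loops. The gauge-dependent terms that usually appear at this order are proportional to derivatives of the one-loop potential \cite{twoloop}, and are absent here.

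We only need the difference from super Yang-Mills. The one diagram that can know about $L$ is a fermion loop crossed by a gluon. Each end of the gluon attaches to either the left or the right index of $\lambda$. If both ends attach on the same side, the shift in \eqn{dipole} cancels. If they attach on opposite sides, the colour factor for the component $\lambda_{ab}$ is
\begin{equation}
-\sum_AT^A_{aa}T^A_{bb}=-\frac12\Big(\delta_{ab}-\frac1N\Big)
\label{colour}
\end{equation}
and the gluon, of momentum $q$, carries a phase $e^{\pm iq_yL}$. Only diagonal gluons contribute, so this is a diagram of QED.

Let $x_{ab}\in[0,1)$ be the fractional part of $(v_a-v_b)/2\pi$. For a given $x$, write $\int_p$ for the sum-integral $\beta^{-1}\sum_{p_y}\int d^3p/(2\pi)^3$ over $p_y\in2\pi({\bf Z}+x)/\beta$, and define
\begin{equation}
G_x(\tau)=\int_p\frac{e^{ip_y\tau}}{p^2},\qquad
J_x(\tau)=\int_p\int_{p'}\frac{2\,p\cdot p'\;e^{i(p-p')_y\tau}}{p^2\,p'^2\,(p-p')^2}.
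\end{equation}
After the spinor trace, a Weyl fermion of charge $e$ contributes $-e^2J_x(0)$ to the four-dimensional energy density. Including \eqn{colour} and both orderings of the vertices, the potential per unit three-volume is
\begin{equation}
V=\beta g^2\sum_{a,b=1}^N\Big(\delta_{ab}-\frac1N\Big)\Big[J_{x_{ab}}(L)-J_{x_{ab}}(0)\Big].
\label{vdiff}
\end{equation}

The identity $2p\cdot p'=p^2+p'^2-(p-p')^2$ factorises the integral,
\begin{equation}
J_x(\tau)=2\,G_x(0)\,G_0(\tau)-|G_x(\tau)|^2.
\end{equation}
Poisson resummation gives $G_x(\tau)=\sum_we^{-2\pi iwx}/4\pi^2(\tau+w\beta)^2$, where at $\tau=0$ dimensional regularisation removes the term $w=0$. For $\tau=t\beta$ with $0<t<1$, the sum follows by differentiating $\sum_we^{-2\pi iwx}/(t+w)=\pi e^{i\pi t(2x-1)}/\sin\pi t$ with respect to $t$. In terms of $h=x(1-x)$,
\begin{equation}
G_x(0)=\frac{\frac16-h}{2\beta^2},\qquad
G_0(\tau)=\frac1{4\beta^2\sin^2\pi t},\qquad
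|G_x(\tau)|^2=\frac{1-4h\sin^2\pi t}{16\beta^4\sin^4\pi t}.
\end{equation}
Hence
\begin{equation}
\beta^4J_x(0)=\frac1{144}-\frac{h^2}4,\qquad
\beta^4J_x(L)=\frac1{24\sin^2(\pi/K)}-\frac1{16\sin^4(\pi/K)}.
\label{J}
\end{equation}
As a check, two Weyl fermions with $x=\frac12$ give $5e^2/288\beta^4$, the familiar two-loop free energy of thermal QED.

The second expression in \eqn{J} is independent of $x$, and the $\delta_{ab}$ terms in \eqn{vdiff} are also constant. Dropping constants, for every $K\geq2$ we are left with
\begin{equation}
V=-\frac{g^2}{4N\beta^3}\sum_{a,b=1}^Nx_{ab}^2(1-x_{ab})^2
=\frac{3g^2}{4\pi^4N\beta^3}\sum_{n=1}^\infty\frac{|\tr\Omega^n|^2}{n^4}+{\rm const}.
\label{V}
\end{equation}
The eigenvalues repel. The sign has a simple origin: exchange of a $U(1)$ gauge boson would attract them, and the $SU(N)$ theory differs from the $U(N)$ theory by the removal of this exchange. Kanazawa and \"Unsal found a two-loop repulsion of the same form in QCD with flavour-twisted quarks, where an extra adjoint fermion was added to cancel the one-loop term \cite{ku}. Here the boundary condition alone does that job.

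The gauge group in \cite{tong} is $U(N)\times U(N)$, so that baryon number is gauged. Its photon is antiperiodic, and adds $-\beta e^2\sum_{a,b}[J_{x_{ab}}(0)-J_{x_{ab}}(L)]$ to $V$. This replaces $g^2/N$ by $g^2/N-e^2$ in \eqn{V}. The two couplings are equal at the cut-off, but $e^2$ decreases towards the infra-red while $g^2$ grows, so the repulsion survives. We continue with $e=0$.

To find the global minimum of \eqn{V} we use an argument from the theory of optimal quadrature \cite{quad}. Place the points $v_a/2\pi$ on a circle of unit length, and let $\ell_a$ be the gaps between them. On the $a^{\rm th}$ gap define $f=s^2(\ell_a-s)^2/24$, with $s$ the distance from its left end. Then $f=f'=0$ at each point and $f''''=1$ in between. Integrating by parts on each gap,
\[
\int(f'')^2=\int f=\frac1{720}\sum_a\ell_a^5 .
\]
Let $f_n$ be the Fourier coefficients of $f$. Because $f$ vanishes at the eigenvalues, $Nf_0=-\sum_{n\neq0}f_n\,\tr\Omega^n$. The Cauchy-Schwarz inequality then gives $N^2f_0^2\leq\int(f'')^2\,\sum_{n\neq0}|\tr\Omega^n|^2/(2\pi n)^4$, and so
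\begin{equation}
\sum_{n=1}^\infty\frac{|\tr\Omega^n|^2}{n^4}\ \geq\ \frac{\pi^4N^2}{90}\sum_a\ell_a^5\ \geq\ \frac{\pi^4}{90N^2}.
\end{equation}
The last step is strict unless all the gaps are equal, and equal gaps saturate both steps. The unique vacuum is therefore
\begin{equation}
v_a=\frac{2\pi}N\Big(a-\frac{N+1}2\Big),\qquad a=1,\ldots,N.
\label{vac}
\end{equation}
It breaks the gauge group to $U(1)^{N-1}$, and all charged fields have masses of at least $m_W=2\pi/N\beta$. For $m_W\gg\Lambda$ the theory is weakly coupled.

Higher orders do not change this conclusion. They cannot move the minimum, which is non-degenerate (see below) and fixed by the centre symmetry. Where eigenvalues collide there are strongly coupled three-dimensional modes, but their energy density is ${\cal O}(g^6/\beta^3)$ and cannot compete with \eqn{V}. This establishes that all the ${\bf Z}_K$ orbifolds abelianise, including the chiral ones, which were previously treated with a double-trace deformation \cite{chiral}. In the rest of the note we take $K=2$.

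We shall need the masses of the fluctuations $\delta v_a=N^{-1/2}\sum_{p=1}^{N-1}e^{2\pi ipa/N}\phi_p$. The second derivative of $x^2(1-x)^2$ is $12B_2(x)$, where $B_2(x)=x^2-x+\frac16=\sum_{n\neq0}e^{2\pi inx}/2\pi^2n^2$. The Fourier series gives
\[
\sum_{j=0}^{N-1}B_2\Big(\frac jN\Big)\Big(1-\cos\frac{2\pi pj}N\Big)=\frac1{6N}-\frac1{2Ns_p^2}.
\]
Expanding \eqn{V} and adding the classical kinetic term, we find
\begin{equation}
{\cal L}_3=\frac1{g^2\beta}\sum_{p=1}^{N-1}\Big(|\partial\phi_p|^2+m_p^2|\phi_p|^2\Big),\qquad
m_p=\frac{g^2}{2\sqrt2\,\pi N\beta}\,\frac{\sqrt{3-s_p^2}}{s_p}.
\label{masses}
\end{equation}
We write $M$ for the matrix with eigenvalues $m_p$ acting on $\delta v_a$.

The other light fields are the dual photons $\sigma_a$ and the $N$ fermions $\chi_a$, the $y$-independent modes of $\lambda_{aa}$. The transformation \eqn{centre} reverses the sign of $\chi_1$, since $u_{11}(y)/u_{11}(y+L)=-1$. Following it by the cyclic permutation that restores \eqn{vac}, we obtain an unbroken symmetry
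\begin{equation}
{\cal Z}:\quad v_a\to v_{a+1}-\frac{2\pi}{N},\quad\sigma_a\to\sigma_{a+1},\quad\chi_a\to\chi_{a+1},
\label{Z}
\end{equation}
where $v_{N+1}\equiv v_1+2\pi$, $\sigma_{N+1}\equiv\sigma_1$ and $\chi_{N+1}\equiv-\chi_1$. The last sign is absent in super Yang-Mills.

The $\sigma_a$ and $\chi_a$ remain massless in perturbation theory. Majorana masses are forbidden by the perturbative axial $U(1)$. A matrix of real masses $\mu_{ab}\,\bar\chi_a\chi_b$ must depend only on $a-b$, by \eqn{Z}. The vacuum is also invariant under $CP$, with a non-compact direction reflected, combined with the permutation $a\to N+1-a$. This sends $\mu_{ab}\to-\mu_{N+1-b,N+1-a}=-\mu_{ab}$, so $\mu_{ab}=0$. The same argument excludes Chern-Simons terms.

\subsubsection*{Monopoles and the Value of the Condensate}

The classical equations of \eqn{dipole} are those of $SU(N)$ Yang-Mills. In the vacuum \eqn{vac} there are $N$ fundamental monopoles \cite{calorons}, each of action $8\pi^2/g^2N$. Their magnetic charges are $\alpha_a=e_{a+1}-e_a$, where the $e_a$ are orthonormal and $e_{N+1}=e_1$.

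The first $N-1$ monopoles are independent of $y$. By the first property above, their zero modes, Jacobians and one-loop determinants are all those of super Yang-Mills. Each has two fermion zero modes, also independent of $y$. The last monopole does depend on $y$, but it is the image of the others under ${\cal Z}$. The monopoles therefore generate the vertex
\begin{equation}
\zeta\sum_{a=1}^N\exp\Big(-\frac{4\pi}{g^2}\,\alpha_a\cdot\delta v+i\alpha_a\cdot\sigma\Big)\,(\chi_{a+1}-\chi_a)^2+{\rm h.c.}
\label{vertex}
\end{equation}
with the same coefficient $\zeta$ as in super Yang-Mills, and with $\chi_{N+1}=-\chi_1$. No further phase is hidden in the last term. The fermions form a real representation which the twist preserves, so with a small positive mass their Pfaffian is positive and all $N$ monopoles contribute with the same sign.

It is tempting to conclude that $c_N=1$. However, the scalars in \eqn{vertex} are now massive, and the small masses $m_p\sim g^2/\beta$ are compensated by the large coupling $4\pi/g^2$. From \eqn{masses}, the propagator of $\delta v$ is $(g^2\beta/2)\,e^{-Mr}/4\pi r$. The self-contraction of the vertex with the massless propagator is already part of the supersymmetric amplitude. As $r\to0$ the massive propagator differs from it by $-g^2\beta M/8\pi$. Each monopole is thus weighted by the extra factor
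\begin{equation}
c_N=\exp\left[-\frac12\Big(\frac{4\pi}{g^2}\Big)^2\frac{g^2\beta}{8\pi}\,\alpha_a\cdot M\alpha_a\right]
=\exp\left[-\frac{\pi\beta}{g^2}\,\alpha_a\cdot M\alpha_a\right].
\label{screen}
\end{equation}
Classically, this is the cost in action of screening the $1/r$ scalar tail of the monopole. For a single $SU(2)$ it is a fractional increase of $m/2m_W$, in agreement with the known mass of a nearly BPS monopole \cite{nearbps}. The Fourier components of $\alpha_a$ have squared modulus $4s_p^2/N$, so that
\[
\frac{\pi\beta}{g^2}\,\alpha_a\cdot M\alpha_a=\frac{4\pi\beta}{g^2N}\sum_{p=1}^{N-1}s_p^2\,m_p=\frac{\sqrt2}{N^2}\sum_{p=1}^{N-1}s_p\sqrt{3-s_p^2}.
\]
The coupling and the radius have both cancelled, and we arrive at \eqn{cN}.

No other effect is of order one. Higher loops in the monopole core, of size $1/m_W$, are ${\cal O}(g^2)$. They can be enhanced only by the integral over the tail $1/m_W\ll r\ll1/m_p$, where $\delta v\sim\beta/r$. The potential \eqn{V} has no term linear in $\delta v$. Its quadratic term gives a linearly growing integral, which is the effect resummed in \eqn{screen}. The cubic term gives $g^2\int d^3r/r^3\sim g^2\log g^2$, and higher terms converge. The three-loop potential changes $m_p$ by a fraction ${\cal O}(g^2)$. Finally, the zero modes fall as $1/r^2$, so only a fraction $m_p/m_W={\cal O}(g^2)$ of their norm lies in the screened region.

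It remains to fix $\sigma$. Its potential comes from monopole--antimonopole pairs, the magnetic bions of \"Unsal \cite{bion}. Write $\chi_{a+1}-\chi_a=w_a\cdot\chi$, so that $w_a=\alpha_a$ for $a<N$ and $w_N=-e_1-e_N$. At second order in \eqn{vertex}, contracting the fermions of monopole $a$ with those of antimonopole $b$ gives a positive multiple of $(w_a\cdot w_b)^2/r^4$. For $N\geq3$ and $a\neq b$, the factor $(w_a\cdot w_b)^2$ is one for cyclic neighbours and zero otherwise. Terms with $a=b$ are independent of $\sigma$, and are exponentially smaller than \eqn{V}. Including photon and scalar exchange, we obtain
\begin{gather}
V_\sigma=-\kappa\sum_{a=1}^N\cos\big(\alpha_{a+1}\cdot\sigma-\alpha_a\cdot\sigma\big),\label{bions}\\
\kappa\propto c_N^2|\zeta|^2\int\frac{d^3r}{r^4}\,\exp\left[\frac{2\pi\beta}{g^2r}\,\alpha_a\cdot\big(1+e^{-Mr}\big)\alpha_{a+1}\right].\nonumber
\end{gather}
Since $\alpha_a\cdot\alpha_{a+1}=-1$, the exponent tends to $-4\pi\beta/g^2r$ at short distance. The integral converges and is dominated by $r\sim\beta/g^2$, far outside the cores. All we need is that $\kappa>0$. The $\alpha_a\cdot\sigma$ are angles whose sum vanishes, so \eqn{bions} has exactly $N$ minima,
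\begin{equation}
\alpha_a\cdot\sigma=\frac{2\pi k}N\quad\text{for all }a,\qquad k=1,\ldots,N.
\label{vacua}
\end{equation}
These break the chiral symmetry from ${\bf Z}_{2N}$ to ${\bf Z}_2$ and preserve ${\cal Z}$. Every dual photon is massive, which gives confinement as in \cite{bion}.

The excluded case $N=2$ checks the sign in \eqn{Z}. There $w_1\cdot w_2=0$, and the bion potential vanishes. This is required: for $N=2$ the theory has an $SU(2)$ flavour symmetry, the twist preserves a $U(1)$ subgroup, and the dual photon is its Goldstone boson.

We can now assemble the condensate. On the zero modes of a $y$-independent monopole, $\tr\lambda(y)\lambda(y+L)=\tr\lambda(y)\lambda(y)$. The integral over collective coordinates is therefore the one done for super Yang-Mills in \cite{dhkm,dhk}, where each monopole supplies $1/N$ of \eqn{prediction}. The operator is invariant under ${\cal Z}$, so the last monopole contributes equally. Including \eqn{screen} and the phase from \eqn{vacua},
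\begin{equation}
\langle\tr\lambda\psi\rangle=N\times c_N\times\frac{32\pi^2\Lambda^3}N\,e^{2\pi ik/N}.
\end{equation}
Restoring $\theta$ gives \eqn{result}. The result is independent of $y$, as is the contribution of these monopoles to any other local operator, so twisted local operators do not condense. The first two values of the coefficient are
\[
c_3=e^{-1/\sqrt6}\approx0.66,\qquad c_4=e^{-(2+\sqrt{10})/16}\approx0.72.
\]
At large $N$ the sum in \eqn{cN} becomes $(N/\pi)\int_{-1}^1\sqrt{2+z^2}\,dz$, and
\begin{equation}
c_N=1-\frac{\sqrt2\,\big[\sqrt3+\log(2+\sqrt3)\big]}{\pi N}+{\cal O}(N^{-2})\approx1-\frac{1.37}N.
\label{largeN}
\end{equation}

At finite $N$, neither side of \eqn{result} is quite independent of $\mu$. This is handled as for orientifold theories in \cite{asv}. Let $S_0=8\pi^2/g^2N$. The beta function coefficients $b_0=3N$ and $b_1=6N^2+2$ \cite{jones}, and the total fermion Casimir $(N^2-1)/N$, give
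\[
\frac{dS_0}{d\log\mu}=3+\frac{3+N^{-2}}{S_0},\qquad\frac{d\log m}{d\log\mu}=-\frac{3(1-N^{-2})}{S_0}
\]
for the coupling and for a probe fermion mass $m$. Since $m\,\tr\lambda\psi/g^2$ does not run, the invariant quantities are $\hat\Lambda^3=S_0^{1/3N^2}\Lambda^3$ and $\hat\Sigma=S_0^{1/N^2}\langle\tr\lambda\psi\rangle$. As $R\to0$, \eqn{result} reads
\begin{equation}
|\hat\Sigma|\simeq32\pi^2\,c_N\,\hat\Lambda^3\left(3\log\frac1{NR\hat\Lambda}\right)^{2/3N^2}.
\end{equation}
The dependence on $R$ is a small power of a logarithm, and disappears at large $N$.

The fermion spectrum provides a second comparison with the parent. In the vacua \eqn{vacua}, the vertex \eqn{vertex} is a mass matrix proportional to the Laplacian on a ring of $N$ sites. In super Yang-Mills the ring is periodic, and the masses are $m_*\sin^2(\pi j/N)$ \cite{cp}. Our ring is antiperiodic, so the masses are
\begin{equation}
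c_N\,m_*\sin^2\frac{(2j+1)\pi}{2N},\qquad j=0,\ldots,N-1.
\label{fermions}
\end{equation}
None vanishes, and the theory is fully gapped. The scale $m_*\propto\beta^2\mu^3g^{-4}e^{-S_0}$ is unchanged if we halve both $\beta$ and $g^2$ at fixed $S_0$, which takes us to the $SU(2N)$ parent on the circle of length $L$. Up to the factor $c_N$, the masses \eqn{fermions} are therefore the odd levels of the parent's spectrum. A correspondence with the parent's spectrum was also noted for the deformed theory in \cite{su}.

\subsubsection*{Summary}

A single spatial circle can be used to test the orbifold conjecture, provided it is twisted by the symmetry that exchanges the gauge groups. The twist removes the unstable direction found in \cite{tong} and cancels the one-loop potential. The two-loop potential \eqn{V} then selects an abelian vacuum. Because the monopole determinants are those of super Yang-Mills, the condensate can be computed together with its coefficient \eqn{cN}, and it tends to the conjectured value at large $N$.

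These are weak coupling results, obtained by taking $NR\Lambda\to0$ before $N\to\infty$. This differs from the 't~Hooft limit at fixed $R$, and the correction in \eqn{largeN} is of order $1/N$ rather than $1/N^2$. We have not proved the conjecture on ${\bf R}^4$, nor excluded a phase transition at intermediate radius. However, the symmetries are realised on the small twisted circle just as the conjecture requires on a large one, so no transition is forced, in contrast to the periodic case. The fermion measure is positive, and the interpolation could be studied on the lattice.

\end{document}
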